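\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,float}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp guarantees for semidefinite reconstruction of signals from their autocorrelation and cross-correlation vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the semidefinite program (SDP) of Jaganathan and Hassibi for recovering signals from their autocorrelations and cross-correlations. Exact recovery was known for two co-prime signals, and stability for real signals under a root separation condition. For any number of complex signals, of any lengths and at every noise level, we show that the worst-case error is governed from above and below by the inverse of one explicit block Toeplitz matrix. It follows that the SDP is exact whenever the measurements determine the signals, and that its error always has the optimal order in the noise level $\delta$. This order is $\delta$ for co-prime signals, and $\delta^{1/(2m)}$ when the common roots lie on the unit circle and have largest multiplicity $m$. For two Gaussian signals of length $L$, the noise amplification is of exact order $L^2$.

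The constant in front of the rate need not be optimal. We repair this at low noise with a data-dependent objective, and show that no polynomial-time algorithm is near-optimal at all noise levels unless $\mathrm{NP}=\mathrm{RP}$.
\end{abstract}

\section{Introduction}

\subsection{Problem Setup}

Let $x_1,\dots,x_K$ be complex signals of lengths $L_1,\dots,L_K$, not all zero. Put $N=\sum_k L_k$ and $L=\max_k L_k$, and assume $L\ge2$. The measurements are the correlations
\[
a_{kl}[t]=\sum_n x_k[n]\,\overline{x_l[n-t]},\qquad 1\le k,l\le K,
\]
where entries with out-of-range indices are zero. We stack the signals into a vector $x\in V=\C^N$, and identify it with the $\C^K$-valued polynomial $x(z)$ whose components are $x_k(z)=\sum_n x_k[n]z^n$. The $a_{kl}[t]$ are then the Fourier coefficients of the matrix function
\[
\Gamma_x(z)=x(z)x(z)^*,\qquad |z|=1 .
\]
The task is to recover $x$ from $\Gamma_x$, or from a Hermitian trigonometric polynomial $\tG$ close to it.

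We write $|\cdot|$ for the Euclidean norm on $\C^K$, and $\|\cdot\|$ for the Euclidean norm on $V$ and the operator norm of a matrix. The symbols $\int$ and $\|\cdot\|_p$ refer to normalized arc length on the unit circle. Noise is measured by $\|\Delta\|_\infty=\max_{|z|=1}\|\Delta(z)\|$. The $\ell_2$ norm is treated in Section \ref{sec:noisy}.

\subsection{Trivial Ambiguities and Common Roots}

The global phase of $x$ is not observable, so we estimate $xx^*$. A \emph{common root} is a point $\alpha\in\C$ with $x(\alpha)=0$, and its multiplicity is its multiplicity in $\gcd(x_1,\dots,x_K)$. We also call $\infty$ a common root if $x_k[L_k-1]=0$ for all $k$. The time-shift ambiguity corresponds to a common root at $0$ or $\infty$. The signals are \emph{co-prime} if they have no common root.

The intrinsic uncertainty at noise level $\delta$ is
\[
\omega_1(x,\delta)=\max\{\|yy^*-xx^*\| : y\in V,\ \|\Gamma_y-\Gamma_x\|_\infty\le\delta\}.
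\]
If $y$ attains the maximum, the same data can arise from $x$ and from $y$. Every estimator therefore errs by at least $\omega_1(x,\delta)/2$ on one of the two.

\subsection{Earlier Methods}

The classical method extracts common factors from the entries of $\Gamma_x$ \cite{TXHK}. Jaganathan and Hassibi \cite{JH} proposed an SDP instead. For $K=2$, their Theorem III.1 shows that it recovers almost all co-prime pairs with non-zero first entries. Walk, Jung, Pfander and Hassibi \cite{WJPH} extended this to all co-prime pairs with non-zero first and last entries. Walk and Hassibi \cite{WH} proved stability for real pairs, with a constant depending on the dimensions, the root separation and the end entries. They left the complex case for later work.

Co-primeness is not necessary for identifiability. Flamant, Usevich, Clausel and Brie \cite{FUCB,UFCB} showed that signals of equal length are determined by $\Gamma_x$ exactly when all their common roots lie on the unit circle. Their criterion concerns rank-one solutions, whereas the SDP also admits matrices of higher rank.

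\subsection{Contributions}

Our main result bounds the worst-case error of the SDP from both sides, with no hypothesis on the signals or on the noise level (Theorem \ref{thm:main}). From it we obtain a necessary and sufficient condition for exact recovery, and the sharp rate for every signal (Theorem \ref{thm:rates}). For Gaussian signals we also find the sharp dependence on the length (Theorem \ref{thm:gauss}). We then ask whether the error can be made comparable to $\omega_1$. This is possible at low noise for co-prime signals (Theorem \ref{thm:weighted}), and NP-hard in general (Theorem \ref{thm:hard}).

The main proof adapts a classical idea from control theory: the minimum-phase and maximum-phase spectral factors are extremal, and the gap between them is an inverse Gramian \cite{Wil}. The identity $Z(X_1-X_0)=M_\delta$ below is a form of the Gohberg--Heinig inversion formula \cite{GH}. We apply these ideas to $\Gamma_x+\delta I$, and use them to control all nearly feasible points of the rank-deficient problem.

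Section II recalls two applications. Section III contains the guarantees, Section IV compares them with $\omega_1$, and Section V concludes. Supporting proofs are in the appendices.

\section{Motivation}

\subsection{Phase Retrieval}

Split a signal into two consecutive parts. As shown in \cite{JH}, the autocorrelations of the whole and of the two parts determine $\Gamma_x$ linearly. The same data occur in vectorial and polarimetric phase retrieval \cite{RDN,FUCB}. Theorem \ref{thm:rates} identifies exactly which objects the SDP recovers in these settings.

\subsection{Blind Channel Estimation}

Let a white source of unit variance drive $K$ channels with impulse responses $x_1,\dots,x_K$. If each receiver adds independent white noise of variance $\delta$, the outputs have spectral density
\[
G_\delta=\Gamma_x+\delta I .
\]
This particular perturbation turns out to be the worst one for the SDP, up to the constants in Theorem \ref{thm:main}.

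\section{SDP-based reconstruction}

We use the lifting of \cite{CSV,JH}. For a Hermitian matrix $X$ on $V$ with blocks $X_{kl}$, put
\[
\Gamma_X(z)_{kl}=\sum_{i,j}X_{kl}[i,j]\,z^{i-j}.
\]
The map $X\mapsto\Gamma_X$ is linear, $\Gamma_{xx^*}=\Gamma_x$, and $\tr X=\int\tr\Gamma_X$.

\begin{algorithm}[H]
\caption{Reconstruction by lifting}\label{alg}
{\bf Inputs}: The lengths $L_k$, the data $\tG$ and a noise bound $\delta\ge0$.\\
{\bf Output}: An estimate $\hat x$.
\begin{itemize}
\item Find $\hat X\succeq0$ with $\|\Gamma_{\hat X}-\tG\|_\infty\le\delta$.
\item Return $\hat x$ such that $\hat x\hat x^*$ is a best rank-one approximation of $\hat X$.
\end{itemize}
\end{algorithm}

For $\delta=0$ this is the algorithm of \cite{JH}. For $\delta>0$ it is still an SDP, by the Fej\'er--Riesz theorem (Appendix \ref{app:factors}). Define
\[
\omega(x,\delta)=\max\{\|X-xx^*\| : X\succeq0,\ \|\Gamma_X-\Gamma_x\|_\infty\le\delta\}\ \ge\ \omega_1(x,\delta).
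\]
If $\|\tG-\Gamma_x\|_\infty\le\delta$, every solution satisfies $\|\hat X-xx^*\|\le\omega(x,2\delta)$. For the data $\tG=\Gamma_x$, the worst solution has error exactly $\omega(x,\delta)$.

Let $V'\subset V$ be the subspace on which the last entry of every signal vanishes. For $\delta>0$, define positive definite matrices $T_\delta$ and $M_\delta$ on $V'$ by
\[
w^*T_\delta w=\int w(z)^*G_\delta(z)^{-1}w(z),\qquad M_\delta=T_\delta^{-1}.
\]
Each block of $T_\delta$ is Toeplitz. For a Hermitian matrix $H$ on $V$, let $Z(H)$ be the matrix on $V'$ obtained by summing along diagonals:
\[
Z(H)_{kl}[i,j]=\sum_{t\ge1}H_{kl}[i+t,j+t].
\]

\begin{thm}\label{thm:main}
Let $x\ne0$ and $\delta>0$. Every $X\succeq0$ with $\|\Gamma_X-\Gamma_x\|_\infty\le\delta$ satisfies
\begin{equation}\label{eq:order}
-2M_\delta\preceq Z(X-xx^*)\preceq M_\delta .
\end{equation}
There are $X_0,X_1\succeq0$ with $\Gamma_{X_0}=\Gamma_{X_1}=G_\delta$ and $Z(X_1-X_0)=M_\delta$. Moreover,
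\begin{equation}\label{eq:main}
\frac{\|M_\delta\|}{2(L-1)}\le\omega(x,\delta)\le5\|M_\delta\| .
\end{equation}
\end{thm}

\begin{proof}
Let $P_+$ and $P_-$ project onto the non-negative and the negative frequencies. Fix $v\in V'$, and put
\[
w=M_\delta v,\qquad f=G_\delta^{-1}w,\qquad \varphi=P_+f .
\]
The orthogonal projection of the function $f$ onto $V'$ is $T_\delta w=v$, and
\begin{equation}\label{eq:energy}
\int f^*G_\delta f=v^*M_\delta v .
\end{equation}

\emph{An identity.} Let $y\in V$. The $k$th component of $\varphi-v$ has frequencies at least $L_k-1$, so the scalar function $y^*(\varphi-v)$ has no negative frequencies. The function $y^*(f-\varphi)$ has only negative frequencies. Hence
\[
\|y^*\varphi\|_2^2=\|P_-(y^*v)\|_2^2+\|P_+(y^*f)\|_2^2 .
\]
The coefficient of $z^{-t}$ in $y^*v$ is $\sum_{k,i}\overline{y_k[i+t]}\,v_k[i]$, so the first term on the right is $v^*Z(yy^*)v$. For $X=\sum_jy_jy_j^*$, summing over $j$ gives
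\begin{equation}\label{eq:id}
v^*Z(X)v=\int\varphi^*\Gamma_X\varphi-E(X),\qquad E(X)=\sum_j\|P_+(y_j^*f)\|_2^2 .
\end{equation}
Note that $0\le E(X)\le\int f^*\Gamma_Xf$.

\emph{Upper bounds.} Put $H=X-xx^*$ and $\Delta=\Gamma_H$. By (\ref{eq:id}),
\[
v^*Z(H)v=\int\varphi^*\Delta\varphi+E(xx^*)-E(X).
\]
Since $\|\varphi\|_2\le\|f\|_2$, the right side is at most $\delta\|f\|_2^2+\int f^*\Gamma_xf=\int f^*G_\delta f$. It is at least $-\delta\|f\|_2^2-\int f^*\Gamma_Xf\ge-2\int f^*G_\delta f$. With (\ref{eq:energy}), this proves (\ref{eq:order}).

Let $J:V'\to V$ be the inclusion, and $S:V'\to V$ multiplication by $z$. Let $T$ be the compression to $V$ of multiplication by $\Delta$. Then
\[
H=SZ(H)S^*-JZ(H)J^*+(T-SS^*TSS^*).
\]
Indeed, at an entry $[i,j]$ with $i,j\ge1$, the first two terms telescope and the bracket vanishes. If $\min(i,j)=0$, the first term vanishes and the bracket is the full diagonal sum of $H$ through that entry. By (\ref{eq:order}) and $\|T\|\le\delta$, we get $\|H\|\le3\|M_\delta\|+2\delta$. Since $G_\delta\succeq\delta I$, we have $M_\delta\succeq\delta I$, so $\|H\|\le5\|M_\delta\|$.

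\emph{Lower bounds.} Take the spectral factors $Y_0,Y_1$ of Lemma \ref{lem:factors}, and let $X_i$ be the sum of $yy^*$ over the columns $y\in V$ of $Y_i$. Then $\Gamma_{X_i}=G_\delta$ and $Y_i^*f=Y_i^{-1}w$. By the lemma and (\ref{eq:energy}), $E(X_0)=v^*M_\delta v$ and $E(X_1)=0$. As $v$ is arbitrary, (\ref{eq:id}) gives $Z(X_1-X_0)=M_\delta$.

Finally, $Z(H)$ is a sum of $L-1$ submatrices of $H$ padded with zeros, so $\|Z(H)\|\le(L-1)\|H\|$. One of $X_0,X_1$ is therefore at distance at least $\|M_\delta\|/(2(L-1))$ from $xx^*$.
\end{proof}

{\bf Remarks}: (i) If the error is measured after applying $Z$, in any unitarily invariant norm, its worst case is between one half and twice the norm of $M_\delta$.

(ii) The order of the lower constant in (\ref{eq:main}) cannot be improved. Take $K=2$, $x_2=0$, and let $x_1$ consist of $L/2$ ones followed by $L/2$ zeros. For $y=z^{L/2}x$, we have $\Gamma_y=\Gamma_x$ and $Z(yy^*-xx^*)=\sum_{0\le t<L/2}(z^tx)(z^tx)^*$. Testing (\ref{eq:order}) on a vector of ones gives $\|M_\delta\|\ge L^2/8$, while the trace gives $\omega(x,\delta)\le L/2+2\delta$. The order of the upper constant is attained by Gaussian signals (Theorem \ref{thm:gauss}).

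\medskip
Let $\Pi(z)$ be the orthogonal projection of $\C^K$ onto $x(z)^\perp$. Define
\[
\mu(x)=\min_{w\in V',\ \|w\|=1}\|\Pi w\|_2^2,\qquad \kappa(x)=\sup_{\delta>0}\frac{\omega(x,\delta)}{\delta}.
\]

\begin{thm}\label{thm:rates}
The matrix $xx^*$ is the only $X\succeq0$ with $\Gamma_X=\Gamma_x$ if and only if no common root lies off the unit circle. More precisely, the following hold as $\delta\to0$, with implied constants depending on $x$.
\begin{itemize}
\item[(a)] If some common root lies off the circle, then $\omega_1(x,0)>0$.
\item[(b)] If the signals are co-prime, then $\omega(x,\delta)\asymp\omega_1(x,\delta)\asymp\delta$. Also $\mu(x)>0$, and
\[
\frac{1}{2(L-1)\mu(x)}\le\kappa(x)\le\frac{5}{\mu(x)} .
\]
\item[(c)] If all common roots lie on the circle and their largest multiplicity is $m\ge1$, then $\omega(x,\delta)\asymp\omega_1(x,\delta)\asymp\delta^{1/(2m)}$.
\end{itemize}
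\end{thm}

\begin{proof}
The first assertion follows from (a)--(c), since $\omega(x,0)\le\omega(x,\delta)$.

(a) For a common root $\alpha$ off the circle, take $y=(1-\bar\alpha z)x/(z-\alpha)$, or $y=zx$ if $\alpha=\infty$. Then $y\in V$ and $\Gamma_y=\Gamma_x$, but $y$ is not a constant multiple of $x$.

In the other two cases, write $x=gr$, where $g=\gcd(x_1,\dots,x_K)$ has degree $d$. If $w\in V$ and $\Pi w=0$ almost everywhere on the circle, then $r_kw_l=r_lw_k$ identically. The $r_k$ have no common factor, so $w=qr$ for a polynomial $q$. Since $\infty$ is not a common root, some $x_k$ has degree $L_k-1$. Comparing degrees gives
\begin{equation}\label{eq:kernel}
\{w\in V:\Pi w=0\}=\{qr:\deg q\le d\},\qquad \{w\in V':\Pi w=0\}=\{qr:\deg q<d\}.
\end{equation}
We also use
\begin{equation}\label{eq:inverse}
G_\delta^{-1}=\frac{\Pi}{\delta}+\frac{I-\Pi}{|x|^2+\delta}.
\end{equation}

(b) Here $d=0$, so $\mu(x)>0$ by (\ref{eq:kernel}). By (\ref{eq:inverse}), $\delta\,w^*T_\delta w$ decreases to $\|\Pi w\|_2^2$ as $\delta\downarrow0$. Thus $\|M_\delta\|/\delta$ increases to $1/\mu(x)$, and (\ref{eq:main}) gives the bounds on $\kappa(x)$. Rescaling $x$ shows that $\omega_1(x,\delta)\gtrsim\delta$.

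(c) Let $\delta\le1$, and let $w\in V'$ satisfy $w^*T_\delta w\le1$. Write $w=qr+u$, where $\deg q<d$ and $u\in V'$ is orthogonal to the second space in (\ref{eq:kernel}). By (\ref{eq:inverse}),
\[
\|u\|^2\lesssim\|\Pi u\|_2^2=\|\Pi w\|_2^2\le\delta,\qquad \int\frac{|w|^2}{|x|^2+\delta}\le1 .
\]
Since $|r|$ is bounded above and away from zero on the circle, it follows that
\[
\int\frac{|q|^2}{|g|^2+\delta}\lesssim1 .
\]
Let $\alpha$ be a root of $g$ of multiplicity $n$, and put $\ell=\delta^{1/(2n)}$. On the arc of length $\ell$ starting at $\alpha$ we have $|g|^2\lesssim\delta$. The mean of $|q|^2$ on this arc is therefore $O(\delta/\ell)$.

The substitution $z=\alpha(1+\ell s)$ maps the arc to the curve $s=(e^{i\ell t}-1)/\ell$, $0\le t\le1$. These curves form a compact family for $0\le\ell\le1$, with a segment at $\ell=0$. On polynomials of degree less than $d$, their $L^2$ norms are thus uniformly equivalent to the coefficient norm. Hence
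\[
|q^{(j)}(\alpha)|^2\lesssim\ell^{2n-2j-1}\le\ell\le\delta^{1/(2m)},\qquad 0\le j<n .
\]
These $d$ values, taken over all roots, determine $q$ by Hermite interpolation. So $\|w\|^2\lesssim\delta^{1/(2m)}$, which means $\|M_\delta\|\lesssim\delta^{1/(2m)}$. The upper bound follows from (\ref{eq:main}).

For the lower bound, write $x=(z-\alpha)^mh$ and put $\tau=\delta/\|h\|_\infty^2$. Let $p$ be a polynomial of degree $m$, with no zeros in the closed disc, such that $|p|^2=|z-\alpha|^{2m}+\tau$ on the circle. Then $y=ph\in V$ and $\|\Gamma_y-\Gamma_x\|_\infty=\delta$. Since $\int\log|z-\alpha|=0$, Jensen's formula gives
\[
\log|p(0)|^2=\int\log\Big(1+\frac{\tau}{|z-\alpha|^{2m}}\Big)\gtrsim\tau^{1/(2m)} .
\]
As $x(0)\ne0$, we get $|y(0)|^2-|x(0)|^2=(|p(0)|^2-1)|x(0)|^2\gtrsim\delta^{1/(2m)}$. The left side is a sum of $K$ diagonal entries of $yy^*-xx^*$.
\end{proof}

\subsection{Extension to $2D$ Signals}

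Following \cite{JH}, pad the images to a common number $R$ of rows and stack their columns. This restricts the two-variable function $\Gamma_X$ to the curve $(z,z^R)$, which cannot increase the noise. The upper bounds above therefore apply to the stacked signals.

For exact recovery, the stacked signals need not be co-prime. It suffices that the bivariate polynomials $x_k$ have no common factor, and that in each variable some $x_k$ has the largest degree allowed for it. Indeed, if $X=\sum_jy_jy_j^*$ has the same $2D$ correlations as $x$, then $y_j$ is parallel to $x$ on the torus. Unique factorization gives $y_j=q_jx$ for polynomials $q_j$, and the degree condition makes $q_j$ constant. The trace then forces $X=xx^*$.

\subsection{Noisy setting}\label{sec:noisy}

Let $\A(X)$ be the vector of Fourier coefficients of $\Gamma_X$. Given $b=\A(xx^*)+e$, the program used in \cite{JH,WH} minimizes $\|\A(X)-b\|_{\ell_2}$ over $X\succeq0$. For a minimizer $\hat X$, the vector $\A(\hat X)$ is the projection of $b$ onto a convex set containing $\A(xx^*)$. Hence $\|\A(\hat X-xx^*)\|_{\ell_2}\le\|e\|_{\ell_2}$. At most $2L-1$ frequencies occur, so Cauchy--Schwarz and Theorem \ref{thm:main} give, for $e\ne0$,
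\[
\|\hat X-xx^*\|\le5\|M_\delta\|,\qquad\delta=\sqrt{2L-1}\,\|e\|_{\ell_2}.
\]
In the other direction, $X_0$ and $X_1$ are both minimizers when $e$ adds $\delta$ to each zero-lag autocorrelation. In that case $\|e\|_{\ell_2}=\sqrt K\delta$.

For $K=2$, let $\sigma$ be the least singular value of the Sylvester map $w\mapsto x\wedge w=x_1w_2-x_2w_1$ on $V'$. Since $|\Pi w|=|x\wedge w|/|x|$, we have $\mu(x)\ge\sigma^2/\|x\|_\infty^2$. Every complex co-prime pair therefore satisfies
\[
\|\hat X-xx^*\|\le\frac{5\sqrt{2L-1}\,\|x\|_\infty^2}{\sigma^2}\,\|e\|_{\ell_2}.
\]
All these bounds pass to the vector estimate. Expanding the Frobenius norm of the rank-two matrix $\hat x\hat x^*-xx^*$ gives
\[
\|x\|\min_\phi\|\hat x-e^{i\phi}x\|\le2\|\hat x\hat x^*-xx^*\|\le4\|\hat X-xx^*\| .
\]

\subsection{Random signals}

The next result is a quantitative form of the statement that almost all pairs are recovered. It is proved in Appendix \ref{app:gauss}.

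\begin{thm}\label{thm:gauss}
Let $K=2$ and $L_1=L_2=L$, and let the entries of $x$ be independent circular complex Gaussians with mean $0$ and variance $1/L$. For each $p\in(0,1)$ there are $c,C>0$, depending only on $p$, such that with probability at least $1-p$,
\[
cL^2\le\kappa(x)\le\frac{5}{\mu(x)}\le CL^2 .
\]
\end{thm}

\section{Comparison with Optimal Reconstruction}

Theorem \ref{thm:rates} shows that $\omega$ and $\omega_1$ have the same order in $\delta$. Their ratio is nevertheless unbounded over signals of a fixed size. Take $x_1=(1,0)$, $x_2=(\varepsilon)$ and $\delta=\varepsilon^2$, with $0<\varepsilon\le1/2$. Then $V'$ is one-dimensional, and
\[
M_\delta=\frac{\delta(1+\varepsilon^2+\delta)}{\varepsilon^2+\delta}\ge\frac12,\qquad\text{so}\qquad\omega(x,\delta)\ge\frac14 .
\]
Now let $y=(a+bz,\,c)$ satisfy $\|\Gamma_y-\Gamma_x\|_\infty\le\delta$. The numbers $|a|^2+|b|^2-1$, $b\bar a$, $a\bar c-\varepsilon$, $b\bar c$ and $|c|^2-\varepsilon^2$ all have modulus at most $\delta$. Thus $|bc|\le\delta\le|ac|$, and so $|b|^2\le|ab|\le\delta$. Summing the entries in each row of $yy^*-xx^*$ gives $\omega_1(x,\delta)\le4\varepsilon^2$.

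At low noise, a linear objective removes this loss. It is modelled on the cross-relation method of \cite{XLTK}.

\begin{thm}\label{thm:weighted}
Let $x$ be co-prime and $\|\tG-\Gamma_x\|_\infty\le\delta$. Put $Q=(\tr\tG)I-\tG$. Among the feasible points of Algorithm \ref{alg}, let $\hat X$ minimize $\int\tr(Q\Gamma_XQ)$. For all $\delta$ below a threshold depending only on $x$,
\[
\|\hat x\hat x^*-xx^*\|\le\omega_1(x,3\delta).
\]
\end{thm}

\begin{proof}
Implied constants depend on $x$. We have $Q=|x|^2\Pi+O(\delta)$ uniformly on the circle. The point $xx^*$ is feasible and has objective value $O(\delta^2)$. Write $\hat X=\sum_jy_jy_j^*$. Since $\tr\hat X\le\|x\|^2+2K\delta$, the triangle inequality gives
\[
\sum_j\big\||x|^2\Pi y_j\big\|_2^2=O(\delta^2).
\]
By (\ref{eq:kernel}), the form $y\mapsto\||x|^2\Pi y\|_2^2$ on $V$ vanishes only on $\C x$. The compression of $\hat X$ to the orthogonal complement of $x$ in $V$ thus has trace $O(\delta^2)$. By the min-max principle, the second largest eigenvalue of $\hat X$ is $O(\delta^2)$. Hence $\|\Gamma_{\hat x}-\Gamma_x\|_\infty\le2\delta+O(\delta^2)\le3\delta$ for small $\delta$.
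\end{proof}

With unlimited time, one achieves $\omega_1(x,2\delta)$ for every $\delta$ by returning any signal consistent with the data. The last result, proved in Appendix \ref{app:hard}, shows that this is out of reach for efficient algorithms, even with exponential slack.

\begin{thm}\label{thm:hard}
Let $K=2$. Suppose that an algorithm takes rational $\tG$ and $\delta$, runs in time polynomial in their bit length, and returns a matrix $\hat X$ such that
\[
\|\hat X-xx^*\|\le2^N\omega_1(x,2^N\delta)
\]
for every co-prime $x$ with $\|\tG-\Gamma_x\|_\infty\le\delta$. Then $\mathrm{NP}=\mathrm{RP}$.
\end{thm}

\section{Conclusions}

The SDP recovers every signal that its correlations determine, and it does so at the optimal rate in the noise level. Its worst-case error is described by $M_\delta$, within a factor of $4$ after summing along diagonals and within a factor $O(L)$ in operator norm.

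Our lower bounds concern the worst noise and the worst solution. They do not describe the output of a particular solver under random noise. For Gaussian pairs with noise measured in $\ell_2$, our results place the amplification of the least-squares program between the orders $L^2$ and $L^{5/2}$, and we have not closed this gap.

\appendices

\section{Spectral Factors}\label{app:factors}

We use the matrix Fej\'er--Riesz theorem \cite{DR}. It states that a matrix trigonometric polynomial $G$ that is positive semidefinite on the circle equals $YY^*$ there, for a square matrix polynomial $Y$ of no larger degree. If $G$ is positive definite on the circle, $Y$ can be chosen with $\det Y\ne0$ on the closed disc.

\begin{lem}\label{lem:factors}
There are $K\times K$ matrix polynomials $Y_0,Y_1$, with columns in $V$, such that $Y_0Y_0^*=Y_1Y_1^*=G_\delta$ on the circle and $\det Y_0\ne0$ on the closed disc. For every $w\in V'$, they satisfy $P_-(Y_0^{-1}w)=0$ and $P_+(Y_1^{-1}w)=0$.
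\end{lem}

\begin{proof}
Let $Y_0$ be the factor of $G_\delta$ given by the theorem. Then $Y_0^{-1}$ is analytic on the closed disc, so $P_-(Y_0^{-1}w)=0$. Row $k$ of $G_\delta$ has frequencies at most $L_k-1$, and $Y_0=G_\delta(Y_0^{-1})^*$ on the circle. Hence the columns of $Y_0$ lie in $V$.

Put $D(z)=\mathrm{diag}(z^{L_k-1})$. Apply the same construction to the reversed signal $D(z)x(1/z)$ to get a factor $U$, and set $Y_1(z)=D(z)U(1/z)$. Its columns lie in $V$, and $Y_1Y_1^*=G_\delta$. For $w\in V'$, the function $D^{-1}w$ has only negative frequencies. So does $Y_1^{-1}w=U(1/z)^{-1}D^{-1}w$.
\end{proof}

\section{Gaussian Signals}\label{app:gauss}

We prove Theorem \ref{thm:gauss} by estimating solutions of B\'ezout's equation $x\wedge w=b$. The $\bar\partial$ method we use comes from proofs of the corona theorem \cite{Gar}. Deterministic estimates for this equation, with constants depending on the degrees, are given in \cite{FHRT}.

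Almost surely $x$ is co-prime. For $w\in V$, put $b=x\wedge w$ and $u=x^*w/|x|^2$. On all of $\C$ we have $w=\Pi w+xu$ and $|\Pi w|=|b|/|x|$. Differentiating $u$ gives
\[
\bar\partial u=\frac{(x')^*\Pi w}{|x|^2},\qquad |\bar\partial u|\le\psi|b|,\qquad\text{where }\psi=\frac{|x'|}{|x|^3}.
\]
For a polynomial $F$, Green's formula on the unit disc $\mathbb{D}$ reads
\begin{equation}\label{eq:green}
\int zF(z)u(z)=\frac1\pi\iint_{\mathbb D}F\,\bar\partial u\,dA .
\end{equation}

Write $[\xi]_a=(\E|\xi|^a)^{1/a}$. Let $|\zeta|=r<1$ and $d=\max(1-r,1/L)$. The vector $x(\zeta)$ is an isotropic Gaussian in $\C^2$ with coordinate variance $s^2=L^{-1}\sum_{j<L}r^{2j}\asymp1/(Ld)$. In particular, $|x(\zeta)|^{-1}$ has finite moments of all orders below $4$. Also $[x'(\zeta)]_a\lesssim_a s/d$ for every $a$. H\"older's inequality gives
\begin{equation}\label{eq:psi}
[\psi(\zeta)]_a\lesssim_a\frac1{ds^2}\asymp L,\qquad 1\le a<4/3 .
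\end{equation}
Below, $p_\zeta$ denotes the Poisson kernel, which satisfies $\int p_\zeta=1$ and $\int p_\zeta^2\lesssim(1-r)^{-1}$.

\emph{Upper bound.} Let $w\in V'$ with $\|\Pi w\|_2=1$. By the Poisson formula and Cauchy--Schwarz,
\[
|b(\zeta)|\le\beta(\zeta):=\Big(\int p_\zeta^2|x|^2\Big)^{1/2}.
\]
Minkowski's inequality gives $[\beta(\zeta)]_a\lesssim_a(1-r)^{-1/2}$ for every $a$. The function $\Phi=\psi\beta$ does not depend on $w$, and $[\Phi(\zeta)]_{5/4}\lesssim L(1-r)^{-1/2}$ by (\ref{eq:psi}) and H\"older's inequality.

Applying (\ref{eq:green}) to monomials shows that, on the circle,
\[
P_-u(z)=\frac1\pi\iint_{\mathbb D}\frac{\bar\partial u(\zeta)}{z-\zeta}\,dA(\zeta).
\]
We use Young's convolution inequality on each circle $|\zeta|=r$, with $1+\frac13=\frac45+\frac8{15}$. Since $\|(z-r)^{-1}\|_{15/8}\lesssim(1-r)^{-7/15}$,
\[
\|P_-u\|_3\lesssim R:=\int_0^1\|\Phi(r\,\cdot)\|_{5/4}\,(1-r)^{-7/15}\,dr,\qquad
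\E R\lesssim L\int_0^1(1-r)^{-29/30}\,dr\lesssim L .
\]
Replacing $x$ and $w$ by $z^{L-1}x(1/z)$ and $z^{L-2}w(1/z)$ replaces $u$ by $z^{-1}u(1/z)$ on the circle. This preserves $\|\Pi w\|_2$ and the law of $x$. Hence $\|P_+u\|_3\lesssim R'$, where $R'$ has the same law as $R$. It follows that
\[
\mu(x)^{-1/2}=\sup\|w\|\le1+\|x\|_6\sup\|u\|_3\lesssim1+\|x\|_6(R+R'),
\]
where the suprema are over the $w$ under consideration. As $\E\|x\|_6\lesssim1$, Markov's inequality gives $5/\mu(x)\le CL^2$ with probability at least $1-p/2$. The bound $\kappa(x)\le5/\mu(x)$ is in Theorem \ref{thm:rates}(b).

\emph{Lower bound.} Multiply $Y_0$ on the right by a constant unitary matrix so that its columns $y_\delta$ and $\sqrt\delta\,w_\delta$ are orthogonal in $V$, with the second no longer than the first. Then $\delta\|w_\delta\|^2$ is the second eigenvalue of $X_0$, so
\[
\delta\|w_\delta\|^2\le\|X_0-xx^*\|\le\kappa(x)\delta .
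\]
Along a sequence $\delta\to0$, and after adjusting phases, $y_\delta\to x$ and $w_\delta\to w$, where $\|w\|^2\le\kappa(x)$.

The polynomial $y_\delta\wedge w_\delta=\delta^{-1/2}\det Y_0$ has no zeros in the closed disc, and its squared modulus on the circle is $|x|^2+\delta$. In the limit, $b=x\wedge w$ satisfies $|b|=|x|$ on the circle, so $|\Pi w|=1$ there. By Jensen's formula and inequality,
\[
|x(0)|\,|w(0)|\ge|b(0)|=\exp\int\log|x|\ge\frac1A,\qquad A:=\big\||x|^{-1}\big\|_2 .
\]
Also $|b(\zeta)|\le\gamma(\zeta):=\int p_\zeta|x|$, and $[\gamma(\zeta)]_a\lesssim_a1$ for every $a$.

For $k\ge1$, split $x=x_{\le k}+x_{>k}$ by degree. We integrate $w=\Pi w+x_{\le k}u+x_{>k}u$ over the circle, using $|u|\le|w|/|x|$ for the second term and (\ref{eq:green}) for the third. This gives
\[
|w(0)|\le1+\|x_{\le k}\|_\infty A\|w\|+U_k,\qquad U_k:=\frac1\pi\iint_{\mathbb D}|\zeta^{-1}x_{>k}|\,\psi\gamma\,dA .
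\]
We have $[\zeta^{-1}x_{>k}(\zeta)]_{10}\lesssim r^k(L(1-r))^{-1/2}$. By (\ref{eq:psi}) and H\"older's inequality,
\[
\E U_k\lesssim\sqrt L\int_0^1r^k(1-r)^{-1/2}\,dr\lesssim\sqrt{L/k}.
\]
Moreover, $\E A^2=1$, $\E|x(0)|\lesssim L^{-1/2}$ and $\E\|x_{\le k}\|_\infty\lesssim kL^{-1/2}$. By Markov's inequality there is $t\ge1$, depending only on $p$, such that for any fixed $k$, with probability at least $1-p/2$,
\[
\frac{\sqrt L}{t^2}\le|w(0)|\le1+\frac{t^2k}{\sqrt L}\|w\|+t\sqrt{\frac Lk}.
\]
Take $k=\lceil16t^6\rceil$. If $L\ge16t^4$, this gives $\|w\|\ge L/(2t^4k)$, and hence $\kappa(x)\ge cL^2$. For smaller $L$, Theorem \ref{thm:rates}(b) and $\mu(x)\le1$ give $\kappa(x)\ge1/(2L)$, which suffices after decreasing $c$. \hfill$\square$

\section{Hardness of Optimal Reconstruction}\label{app:hard}

We prove Theorem \ref{thm:hard} by a reduction from subset sum. Choices of roots were used for a different hardness result in phase retrieval by Huang and Xu \cite{HX}.

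Let $a_1,\dots,a_n$ be positive integers, with $n\ge2$, and let $0<s<\sum_ja_j$. We seek $J\subset\{1,\dots,n\}$ with $a(J):=\sum_{j\in J}a_j=s$. The isolation lemma \cite{MVV} states that, under independent uniform weights $u_j\in\{1,\dots,2n\}$, a non-empty family of subsets has a unique lightest member with probability at least $1/2$. Replace $a_j$ by $(2n^2+1)a_j+u_j$ and $s$ by $(2n^2+1)s+t$, and try every $t\le2n^2$. Any answer can be verified, so it suffices to find $J$ when it is unique. We may also assume that $k=|J|$ is known.

In this proof, $O(\cdot)$ hides factors $2^{O(n)}$ that do not depend on the parameter $\Lambda=2^{C_0n}$. Here $C_0$ is a sufficiently large absolute integer. Put
\[
c_j=\Lambda a_j+j,\qquad c=\sum_jc_j,\qquad\eta=c^{-2},\qquad\alpha_j=\eta c_j,\qquad\varepsilon=\eta^{12n}.
\]
The $\alpha_j$ lie in $[\eta,1/c]$ and are at least $\eta$ apart. For a subset $I$, let
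\[
g_I(z)=\prod_{j\in I}(z-\alpha_j)\prod_{j\notin I}(1-\alpha_jz).
\]
On the circle, $|g_I|$ does not depend on $I$ and lies in $[1/2,2]$. Since $\sum_j\alpha_j=1/c$, we have there
\begin{equation}\label{eq:expand}
\Big|g_I(z)-z^{|I|}\big(1-\eta\,c(I)z^{-1}-\eta\,(c-c(I))z\big)\Big|\le\eta .
\end{equation}
Let $\tilde g=z^k(1-\eta\Lambda sz^{-1}-\eta(c-\Lambda s)z)$, so that $\|\tilde g-g_J\|_\infty\le2n^2\eta$. The hidden signal is $x=(g_J,\varepsilon)$, which has lengths $n+1$ and $1$ and is co-prime. Let $\tG$ have diagonal entries $|g_J|^2$ and $\varepsilon^2$, and upper off-diagonal entry $\varepsilon\tilde g$. These data are computable in polynomial time without knowing $J$, and $\|\tG-\Gamma_x\|_\infty\le\delta:=2n^2\eta\varepsilon$.

Suppose that $y=(y_1,y_2)$ satisfies $\|\Gamma_y-\Gamma_x\|_\infty\le2^N\delta=O(\eta\varepsilon)$. Write $f^\dagger(z)=z^n\overline{f(1/\bar z)}$. The polynomial $y_1y_1^\dagger-g_Jg_J^\dagger$ is $O(\varepsilon)$ on the circle, and hence in the disc. Since $g_Jg_J^\dagger$ vanishes at every $\alpha_j$, for each $j$ one of $y_1(\alpha_j)$ and $\alpha_j^ny_1(1/\alpha_j)$ is $O(\sqrt\varepsilon)$. So there is a set $I$ such that $y_1=O(\sqrt\varepsilon\,\eta^{-n})$ at all $n$ zeros of $g_I$. These zeros have modulus at most $1/\eta$ and are at least $\eta$ apart. Lagrange interpolation gives, on the circle,
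\[
y_1=\lambda g_I+O(\sqrt\varepsilon\,\eta^{-3n})=\lambda g_I+O(\eta^{3n}).
\]
Comparing moduli gives $|\lambda|=1+O(\eta^{3n})$.

The off-diagonal entry gives $y_1\bar y_2=\varepsilon g_J+O(\eta\varepsilon)$. Thus $y_2=O(\varepsilon)$, and $\lambda'g_I=g_J+O(\eta)$ for $\lambda'=\lambda\bar y_2/\varepsilon$. We compare coefficients using (\ref{eq:expand}). The dominant terms force $|I|=k$ and $\lambda'=1+O(\eta)$. The coefficient of $z^{k-1}$ then gives $c(I)-c(J)=O(1)$. For large $C_0$ this implies $a(I)=s$, so $I=J$.

We have shown that $\omega_1(x,2^N\delta)=O(\eta^{3n})$. The algorithm therefore returns $\hat X=xx^*+O(\eta^{3n})$, and
\[
\sum_{i,i'}\hat X_{11}[i,i']\,\alpha_j^{i+i'}=g_J(\alpha_j)^2+O(\eta^{3n}).
\]
The main term is $0$ for $j\in J$ and at least $\eta^{2n}$ for $j\notin J$. The error is below $\eta^{2n}/2$ for large $C_0$, so $J$ can be read off. Hence subset sum lies in $\mathrm{RP}$. \hfill$\square$

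\end{document}
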